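# The Mallat–Zeitouni conjecture in the bulk of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat and Zeitouni conjectured in 2000 that the Karhunen–Loève basis minimizes the mean square error of best $m$-term approximation of a Gaussian vector. The conjecture was known for $m=1$, and otherwise only up to multiplicative factors. We prove it exactly, in every dimension, whenever a fixed number of eigenvalues on either side of the $m$-th are comparable. In particular it holds for all large $m$ for every Gaussian process whose eigenvalues decay like a power. For arbitrary spectra and all $m$, we prove that the Karhunen–Loève basis with $m+2$ terms is at least as good as any basis with $m$ terms.

## 1. Introduction

Fageot, Unser and Ward [1] showed that Lévy-driven fields are more compressible than Gaussian fields in a wavelet basis. Behind this comparison lies a more basic question: how well can a Gaussian process be compressed in *any* basis, and which basis is best?

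Let $X$ be a centered Gaussian vector in a real separable Hilbert space, with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For an orthonormal basis $\mathcal B$, let $e_m(\mathcal B)$ be the mean square error made by keeping the $m$ coefficients of $X$ of largest modulus. Let $E_m$ be this error in the Karhunen–Loève (KL) basis, that is, an eigenbasis of the covariance.

**Conjecture** (Mallat–Zeitouni [2]). For every $m$ and every orthonormal basis $\mathcal B$,
$$E_m\le e_m(\mathcal B).\tag{MZ}$$

### Previous results

- Mallat and Zeitouni [2] proved the case $m=1$. Their argument replaces the coefficients by independent ones with the same variances. An example of van Handel, recorded in [2], shows that this step fails in dimension $3$ for $m=2$.
- Litvak and Tikhomirov [3] proved $E_m\le C\,e_m(\mathcal B)$ with an absolute constant $C$. In dimension $n$ with $m=n-1$, the value $C=6$ follows from Gordon, Litvak, Schütt and Werner [5].
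- Gao, Ji and Liu [4] proved in 2026 that the *retained* energy in any basis is at most $1+O(m^{-1/2})$ times that in the KL basis.

These results do not identify the best basis for Brownian motion for any $m\ge2$. Nor do they show that its KL basis is asymptotically optimal.

### New results

Throughout, $g,g_1,g_2,\dots$ are independent standard normal variables. Assume $\lambda_{m+1}>0$, since otherwise $E_m=0$. Define $\theta_m>0$ and $V_m$ by
$$p_k=\mathbb P(\lambda_kg^2>\theta_m),\qquad \sum_kp_k=m,\qquad V_m=\sum_kp_k(1-p_k).$$
Thus $V_m$ is the variance of the number of KL coefficients above the threshold that keeps $m$ of them on average.

**Theorem 1.** There is an absolute constant $V_0$ such that (MZ) holds for every orthonormal basis whenever $V_m>V_0$. If moreover the dimension is finite and the covariance is nonsingular, equality holds only for KL bases.

**Corollary 2.** There is an absolute integer $K$ with the following properties.

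1. (MZ) holds whenever $m\ge K$ and $\lambda_{m-K+1}\le2\lambda_{m+K}$.
2. In dimension $n$, with $\lambda_n>0$, (MZ) holds for all but at most $2K(1+\log_2(\lambda_1/\lambda_n))$ values of $m$.
3. If $\lambda_{k+1}/\lambda_k\to1$, or if $\lambda_k\asymp k^{-q}$ for some $q>1$, then (MZ) holds for all sufficiently large $m$.
4. Let $\mathrm L^{-1}w$ be a Gaussian field on $\mathbb T^d$ of order $\gamma>d/2$, as in [1]. For all large $m$, the real Fourier basis minimizes the $m$-term error among all orthonormal bases. If $|\widehat L(k)|=|k|^\gamma$ and $w$ has unit variance, the minimum is asymptotic to
$$\frac{\big(v_d\,\mathbb E|g|^{d/\gamma}\big)^{2\gamma/d}}{2\gamma/d-1}\;m^{1-2\gamma/d},$$
where $v_d$ is the volume of the unit ball.

The next two theorems need no hypothesis on the spectrum.

**Theorem 3.** For all $m$ and $\mathcal B$, we have $E_{m+2}\le e_m(\mathcal B)$.

In particular, the factor $1+O(m^{-1/2})$ of [4] improves to $1+2/m$.

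**Theorem 4.** In dimension $n$, (MZ) holds for $m=n-1$. Together with [2], this settles dimension $3$.

We do not prove the conjecture in full. Apart from $m=1$ and $m=n-1$, the cases with $V_m\le V_0$ remain open. The constant $V_0$ given by our proof is very large.

**Method.** We replace the coefficients by independent Gaussian variables whose variances are a nonlinear mean of the eigenvalues, larger than the true variances. The KL basis still beats this independent model, by a quantity $cD$ (Section 5). A coupling shows that the replacement costs at most $C\varepsilon D$, where $\varepsilon\to0$ as $V_m\to\infty$ (Sections 6 and 7).

## 2. Thresholds, and the proofs of Theorems 3 and 4

### Reduction and notation

It suffices to treat nonsingular covariances in finite dimension. Indeed, keep the first $n$ coefficients in $\mathcal B$. As $n\to\infty$, the eigenvalues of their covariance increase to the $\lambda_k$. Hence both errors and $\theta_m$ converge, and the condition $V_m>V_0$ eventually holds by Fatou's lemma. A singular covariance is handled by adding a small multiple of the identity.

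So let the coefficient vector be $Y\sim N(0,\Sigma)$ in $\mathbb R^n$, with $\Sigma=U\operatorname{diag}(\lambda)U^T$ positive definite and $U$ orthogonal. For $s\in\mathbb R^n$, write $s_{(1)}\ge\dots\ge s_{(n)}$ for its ordered entries. Set
$$F(s)=\sum_{k\le m}s_{(k)},\qquad f(\Sigma)=\mathbb EF(Y_1^2,\dots,Y_n^2),\qquad G(v)=f(\operatorname{diag}v).$$
Then (MZ) says $f(\Sigma)\le G(\lambda)$. The function $G$ is nondecreasing in each coordinate. We use the elementary inequality
$$F(s)\le m\theta+\sum_i(s_i-\theta)_+,\quad\text{with equality if }s_{(m+1)}\le\theta\le s_{(m)}.\tag{1}$$

Let $L_i$ be a random variable taking the value $\lambda_k$ with weight $U_{ik}^2$, and put $a_i=\mathbb EL_i=\Sigma_{ii}$. For every function $q$ and constant $c$,
$$q(\Sigma)_{ii}=\mathbb Eq(L_i),\qquad \sum_i\mathbb Eq(L_i)=\sum_kq(\lambda_k),\qquad \sum_{j\ne i}q(\Sigma)_{ij}^2\le\mathbb E(q(L_i)-c)^2.\tag{2}$$

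Define
$$\Phi_\theta(y)=\mathbb E(yg^2-\theta)_+,\qquad J_v(\theta)=m\theta+\sum_i\Phi_\theta(v_i),\qquad \Lambda_v(\theta)=\sum_i\mathbb P(v_ig^2>\theta).$$
Then $J_v'=m-\Lambda_v$ is increasing and concave. If $\chi$ is chi-square with three degrees of freedom, then
$$\Phi_\theta'(y)=\mathbb P(y\chi>\theta),\qquad \Phi_\theta''(y)=(2\pi)^{-1/2}\theta^{3/2}y^{-5/2}e^{-\theta/(2y)}.\tag{3}$$
By (1), (2) and Jensen's inequality,
$$f(\Sigma)\le J_a(\theta)\le J_\lambda(\theta)\qquad(\theta>0).\tag{4}$$
This is the threshold relaxation used in [4].

**Lemma 5.** Let $N_\theta=\#\{i:v_ig_i^2>\theta\}$. Let $\pi_k(\theta)=\mathbb P(N_\theta<k)$ be the distribution function of the $k$-th largest of the $v_ig_i^2$. Then
$$2\theta\pi_k'\ge\operatorname{Cov}(N_\theta,1_{N_\theta\ge k})\ge\max\{(k-\Lambda_v)(1-\pi_k),\ (\Lambda_v-k+1)\pi_k\}.\tag{5}$$
Moreover, for $\theta\ge1$,
$$\Lambda_v(1)-\Lambda_v(\theta)\ge(1-\theta^{-1/2})\operatorname{Var}N_1.\tag{6}$$

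*Proof.* Put $P_i(\theta)=\mathbb P(v_ig^2>\theta)$. Since $|g|$ has increasing hazard rate,
$$-2\theta P_i'\ge-P_i\log P_i\ge P_i(1-P_i).$$
Let $w_i$ be the probability that exactly $k-1$ of the variables other than the $i$-th exceed $\theta$. Then $\pi_k'=-\sum_iP_i'w_i$, and the covariance equals $\sum_iP_i(1-P_i)w_i$. This gives the first inequality in (5). The second follows because the covariance equals both $\mathbb E[(N_\theta-\Lambda_v);N_\theta\ge k]$ and $\mathbb E[(\Lambda_v-N_\theta);N_\theta<k]$.

The bound on $P_i'$ also shows that $\sqrt\theta\,P_i/(1-P_i)$ is nonincreasing. Hence $P_i(1)-P_i(\theta)\ge(1-\theta^{-1/2})P_i(1)(1-P_i(1))$. Summing over $i$ gives (6). ∎

### Proof of Theorem 3

Put $\ell_m=\int_0^\infty(\Lambda_\lambda-m)_+\,d\theta$. Since $\operatorname{tr}\Sigma-J_\lambda(\theta)=\int_0^\theta(\Lambda_\lambda-m)$, inequality (4) gives $e_m(\mathcal B)\ge\ell_m$.

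Apply (5) with $v=\lambda$, and use $\int\theta\pi_k'=\int(1-\pi_k)$. For $2\le k\le n$,
$$\begin{aligned}E_k=\int_0^\infty\mathbb E(N_\theta-k)_+\,d\theta
&=\int_0^\infty\big[\operatorname{Cov}(N_\theta,1_{N_\theta\ge k})+(\Lambda_\lambda-k)(1-\pi_k)\big]d\theta\\
&\le\int_0^\infty(\Lambda_\lambda-k+2)(1-\pi_k)\,d\theta\le\ell_{k-2}.\end{aligned}$$
For $k>n$ we have $E_k=0$. Therefore
$$E_{m+2}\le\ell_m\le e_m(\mathcal B).\qquad∎\tag{7}$$

### Proof of Theorem 4

Let $\sigma_i^2$ be the conditional variance of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Shifting a centered normal variable increases its modulus stochastically. Hence
$$\mathbb P(\min_i|Y_i|>y)\ge\prod_i\mathbb P(\sigma_i|g|>y).$$
The $\sigma_i$ are the eigenvalues of the Cholesky factor of $\Sigma$, whose singular values are the $\sqrt{\lambda_k}$. By Weyl's majorant theorem [6], $(\log\sigma_i)$ is majorized by $(\log\sqrt{\lambda_k})$.

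The function $u\mapsto\log\mathbb P(|g|>ye^{-u})$ is concave. So the product above is at least $\prod_k\mathbb P(\sqrt{\lambda_k}|g|>y)$. Integrating against $2y\,dy$ proves the theorem. ∎

## 3. Plan of the proof of Theorem 1

### A kernel and a scalar inequality

Fix $t=10^{-4}$, $\tau=1-t$ and $M=4000$. For $0\le z\le1$, write $\omega=z^{1/(2t)}$ and put
$$h(z)=\frac{\sqrt z-t\omega}{\tau},\qquad \alpha(z)=z+\tau^2(1-h(z)^2),\qquad \Delta(z)=t^2\big[(1-\omega)^2+1-h(z)^2\big].$$
For $z>1$, put
$$h(z)=h(1/z),\qquad\alpha(z)=z,\qquad\Delta(z)=C_0(z-1)^2/z.$$
The constant $C_0$ is fixed in Lemma 10 and depends only on $t$.

On $[0,1]$ the function $h$ is increasing, with $h(1)=1$, $h'(1)=0$ and $\omega\le z\le\sqrt z\le h$. On the same interval $\alpha=\tau^2+2t\omega\sqrt z-t^2\omega^2$. Consequently
$$\tfrac12\le\alpha(z)\le1-t(1-\omega),\qquad\Delta(z)\le2t^2(1-\omega)\qquad(0\le z\le1).\tag{8}$$

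The function $u\mapsto h(e^u)$ is Lipschitz. Its Fourier transform is
$$\frac1\tau\Big(\frac1{1/4+\xi^2}-\frac1{1/(4t^2)+\xi^2}\Big)>0.$$
Hence there are unit vectors $\zeta_y$ in a real Hilbert space with
$$h(y/y')=\langle\zeta_y,\zeta_{y'}\rangle.\tag{9}$$

**Lemma 6.** There is an absolute constant $r\ge1$ such that
$$\alpha(z)+M\Delta(z)\le1+\int_1^z\min(s,2)^r\,ds\qquad(z\ge0).$$

*Proof.* The right side is nondecreasing in $r$. For $z\ge1$ it is at least $z+r(z-1)^2/(2z)$, so $r\ge2MC_0$ suffices there.

As $z\uparrow1$, the left side is $z+O((1-z)^2)$, while the right side is $z+\frac r2(1-z)^2+O_r((1-z)^3)$. So the inequality holds on some interval $[z_0,1]$ for some $r$, and hence for all larger $r$.

On $[0,z_0]$, (8) bounds the left side by $1-t(1-\omega)/5$, which stays away from $1$. The right side is at least $1-1/(r+1)$. Take $r$ large. ∎

Fix this $r$ and set
$$\delta=\frac1{64(r+1)},\qquad\Psi(y)=\int_0^y\min\Big(\frac s{2\delta},1\Big)^r ds.$$
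Lemma 6 gives
$$x\,(\alpha+M\Delta)(y/x)\le x+\frac{\Psi(y)-\Psi(x)}{\Psi'(x)}\qquad(0<x\le\delta,\ y\ge0).\tag{10}$$
From now on, $c$ and $C$ denote positive absolute constants. They may depend on $t,r,\delta$, but not on the parameter $\varepsilon$ below.

### The comparison variances

Define $x_i$ by
$$\Psi(x_i)=\mathbb E\Psi(L_i).$$
Since $\Psi$ is convex and increasing, $x_i\ge a_i$. Write $\bar y=\max(y,\delta/2)$ and put
$$d(y,x)=\int_{\bar x}^{\bar y}(\bar y-s)s^{-5/2}\,ds\ge0,\qquad D=\sum_i\mathbb E\,d(L_i,x_i).$$

**Standing assumptions for Sections 4–7.** We rescale so that $\theta_m=1$. We assume $f(\Sigma)\ge G(\lambda)$, since otherwise there is nothing to prove. We fix $0<\varepsilon\le\sqrt\delta$ and assume that $V_m$ is sufficiently large in terms of $\varepsilon$.

**Proposition 7.** Under these assumptions:

(a) $G(\lambda)\ge G(x)+cD$. Moreover $G(\lambda)>G(x)$ unless $\Sigma$ is diagonal.

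(b) $f(\Sigma)\le G(x)+C\varepsilon D$.

Theorem 1 follows. Choose $\varepsilon$ with $C\varepsilon\le c/2$, and choose $V_0$ accordingly. Then
$$G(\lambda)\le f(\Sigma)\le\tfrac12\big(G(x)+G(\lambda)\big).$$
By (a), this forces $\Sigma$ to be diagonal, in which case $f(\Sigma)=G(\lambda)$.

## 4. Concentration of the threshold

Call $v\in(0,\infty)^n$ *admissible* if $J_a\le J_v\le J_\lambda$ on $[1/2,2]$. Call a positive random variable $T$ *sharp* if its distribution function $\pi$ is $C^1$ on $(0,\infty)$ and
$$\theta\pi'\ge\varepsilon^{-2}\pi\ \text{ on }(0,1-\varepsilon],\qquad\theta\pi'\ge\varepsilon^{-2}(1-\pi)\ \text{ on }[1+\varepsilon,\infty).$$

**Lemma 8.** Let $v$ be admissible, let $i$ be any index, and let $k\in\{m-1,m,m+1\}$. Then the $k$-th largest of $(v_lg_l^2)_{l\ne i}$ is sharp.

*Proof.* These order statistics exist because $V_m\le\min(m,n-m)$.

For $V_m\ge7$, (6) gives $\Lambda_\lambda(2)\le m-2$. By (7),
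$$J_\lambda(1)-G(\lambda)=E_m-\ell_m\le\ell_{m-2}-\ell_m\le4.$$
Together with (4) and $f(\Sigma)\ge G(\lambda)$, this yields
$$J_a(\theta)\ge J_\lambda(1)-4\quad\text{for all }\theta.\tag{11}$$

Put $\eta=\varepsilon/3$. By (3), the function $\theta^{3/2}\Phi_1-\Phi_\theta$ is convex for $\theta\ge1$. Jensen's inequality, (2) and (11) therefore give
$$(J_\lambda-J_a)(1+\eta)\le(1+\eta)^{3/2}(J_\lambda-J_a)(1)\le8.$$
By (6), $J_\lambda(1+\eta)-J_\lambda(1)\ge V_m\eta^2/8$. Admissibility and (11) now give
$$J_v(1+\eta)-J_v(1)\ge V_m\eta^2/8-8,\qquad J_v(1)-J_v(1-\eta)\le4.$$
By convexity, $J_v'(1+\eta)\ge V_m\eta/8-8/\eta$ and $J_v'(1-\eta)\le4/\eta$. Since $J_v'$ is concave,
$$J_v'(1-3\eta)\le2J_v'(1-\eta)-J_v'(1+\eta).$$
With $B=V_m\eta/8-16/\eta$, we conclude that
$$\Lambda_v(1-\varepsilon)\ge m+B,\qquad\Lambda_v(1+\varepsilon)\le m-B.$$
Removing one variable changes $\Lambda_v$ by at most $1$. So (5) proves the lemma once $B\ge1+2\varepsilon^{-2}$. ∎

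Set
$$b(\theta)=\min\Big\{1,\Big(\frac\theta{1-\varepsilon}\Big)^{1/(2\varepsilon^2)},\Big(\frac{1+\varepsilon}\theta\Big)^{1/(2\varepsilon^2)}\Big\}.$$
Integrating the defining inequalities shows that every sharp $T$ satisfies
$$\mathbb P(T\le\theta)\le b(\theta)^2\ \ (\theta\le1),\qquad\mathbb P(T\ge\theta)\le b(\theta)^2\ \ (\theta\ge1).\tag{12}$$
Direct integration gives
$$\int_0^\infty(\theta^{-1}+\theta^{1/2})\,b(\theta)\,d\theta\le C\varepsilon.\tag{13}$$

## 5. The spectral gain: proof of Proposition 7(a)

For $T$ independent of $g$ and $\chi$, let
$$\Gamma_T(y)=\frac d{dy}\mathbb E(yg^2-T)_+=\mathbb P(T<y\chi).$$

**Lemma 9.** Let $T$ be sharp, or a constant in $[1/2,2]$. Then $\Gamma_T/\Psi'$ is strictly increasing. For $y\ge\delta/2$, $y\ne2\delta$, its derivative is at least $cy^{-5/2}$.

*Proof.* Let $\varrho_y$ be the density of $y\chi$. By (3), $y\Gamma_T'(y)=\mathbb E[T\varrho_y(T)]$.

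Suppose first that $y\le2\delta$. The hazard rate of $\chi$ is at least $1/4$ on $[2,\infty)$. So $\varrho_y(\theta)\ge\mathbb P(y\chi>\theta)/(4y)$ for $\theta\ge1/4$. This and sharpness give, respectively,
$$y\Gamma_T'(y)\ge\frac{\mathbb P(1/4\le T<y\chi)}{16y},\qquad y\Gamma_T'(y)\ge\varepsilon^{-2}\,\mathbb P(T<y\chi\le1/2).$$
For constant $T$ the last probability is zero.

The hazard bound also gives $\mathbb P(y\chi>1/2)\le\mathbb P(1/4<y\chi\le1/2)$. Therefore
$$\mathbb P(T<1/4,\ y\chi>1/2)\le\mathbb P(T<y\chi\le1/2).$$
The three events just estimated cover $\{T<y\chi\}$. Hence
$$\Gamma_T(y)\le(2\varepsilon^2+16y)\,y\Gamma_T'(y)\le\frac{y\Gamma_T'(y)}{r+1}.$$

For $y<2\delta$ it follows that
$$(\Gamma_T/\Psi')'=\frac{\Gamma_T'-r\Gamma_T/y}{\Psi'}\ge\frac{\Gamma_T'}{r+1}>0.$$
For $y>2\delta$ the derivative is $\Gamma_T'$. Finally, $\mathbb P(1/2\le T\le2)\ge1/2$ by (12). So (3) gives $\Gamma_T'(y)\ge cy^{-5/2}$ for $y\ge\delta/2$. ∎

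Let $u^0$ and $u^1$ be the decreasing rearrangements of $(\Psi(x_i))$ and $(\Psi(\lambda_k))$. The matrix $(U_{ik}^2)$ is doubly stochastic, so $u^0\prec u^1$ in the majorization order. For $0\le s\le1$, put
$$u^s=(1-s)u^0+su^1,\qquad v_k=\Psi^{-1}(u_k^s).$$
Then $u^0\prec u^s\prec u^1$. By Lemma 9, $\Phi_\theta\circ\Psi^{-1}$ is convex for $\theta\in[1/2,2]$. Hence $J_a\le J_x\le J_v\le J_\lambda$ on that interval, and $v$ is admissible.

Let $T_k$ be the $m$-th largest of $(v_lg_l^2)_{l\ne k}$. It is sharp by Lemma 8, and $\partial_kG(v)=\Gamma_{T_k}(v_k)$. If $v_k\ge v_l$, then $T_k$ is stochastically smaller than $T_l$. Therefore
$$\frac{\partial_kG(v)}{\Psi'(v_k)}-\frac{\partial_lG(v)}{\Psi'(v_l)}\ge\frac{\Gamma_{T_l}(v_k)}{\Psi'(v_k)}-\frac{\Gamma_{T_l}(v_l)}{\Psi'(v_l)}.\tag{14}$$

Choose a $C^1$ function $\Xi$ with $(\Xi'/\Psi')'(y)=y^{-5/2}1_{y>\delta/2}$. By (14) and Lemma 9, the numbers $(\partial_kG(v)-c\,\Xi'(v_k))/\Psi'(v_k)$ are nonincreasing in $k$. Summation by parts then shows that $G(v)-c\sum_k\Xi(v_k)$ is nondecreasing in $s$. Using (2) and $\mathbb E\Psi(L_i)=\Psi(x_i)$, we obtain
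$$\begin{aligned}G(\lambda)-G(x)&\ge c\sum_i\big(\mathbb E\,\Xi(L_i)-\Xi(x_i)\big)\\
&=c\sum_i\mathbb E\int_{x_i}^{L_i}\big(\Psi(L_i)-\Psi(y)\big)y^{-5/2}1_{y>\delta/2}\,dy\ \ge\ c\,\Psi'(\delta/2)\,D.\end{aligned}$$

The right side of (14) is strictly positive when $v_k>v_l$. So the same summation by parts gives $G(\lambda)>G(x)$ unless $u^0=u^1$. If $u^0=u^1$, then $\sum_i(\mathbb E\Psi(L_i))^2=\sum_i\mathbb E\Psi(L_i)^2$. In that case every $L_i$ is constant, and $\Sigma$ is diagonal by (2). ∎

## 6. Construction of the coupling

Split the indices into
$$H=\{i:x_i>\delta\},\qquad S=\{j:x_j\le\delta\}.$$
Either set may be empty.

The function $y\mapsto F(y_1^2,\dots,y_n^2)$ is convex, so adding independent centered noise to $Y$ can only increase its expectation. We use this freedom to fill in the nearly degenerate directions of $\Sigma$, at the scale of each coordinate.

### 6.1 Adding noise

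Put
$$h_i(y)=h\Big(\frac{y\wedge\delta}{x_i\wedge\delta}\Big),\qquad Q_{ik}=U_{ik}h_i(\lambda_k).$$
For $i\in H$, the function $h_i$ does not depend on $i$; call it $h_H$.

The standard Schur multiplier argument gives $\|Q\|\le1$. Indeed, by (9),
$$\sum_{i,k}v_iQ_{ik}v_k'=\Big\langle\sum_iv_i\mathbf e_i\otimes\zeta_{x_i\wedge\delta},\ (U\otimes I)\sum_kv_k'\mathbf e_k\otimes\zeta_{\lambda_k\wedge\delta}\Big\rangle\le|v||v'|.$$

Realize $Y=U\operatorname{diag}(\sqrt\lambda)\,\mathbf g$ with $\mathbf g\sim N(0,I)$. Let $W\sim N(0,I-QQ^T)$ be independent of $\mathbf g$, and define
$$\hat g=Q\mathbf g+W,\qquad\tilde Y_i=Y_i+\tau\sqrt{x_i\wedge\delta}\;W_i.$$
Then $\hat g\sim N(0,I)$ and $\operatorname{Cov}(W_i,W_j)=(1-h_ih_j)(\Sigma)_{ij}$.

The covariance of $\tilde Y_H$ is $A=\varphi(\Sigma)_{HH}$, where
$$\varphi(y)=y+\tau^2\delta(1-h_H(y)^2)=\delta\,\alpha(y/\delta).$$
By (8),
$$\bar y\le\varphi(y)\le\delta\ \ (y\le\delta),\qquad\varphi(y)=y\ \ (y\ge\delta).\tag{15}$$
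In particular $A\succeq(\delta/2)I$.

The variational formula for an inverse quadratic form gives $v_H^TA^{-1}v_H\le v^T\varphi(\Sigma)^{-1}v$. Hence, for $j\in S$, every function $q$ and every constant $c$,
$$\big|A^{-1/2}(q(\Sigma)\mathbf e_j)_H\big|^2\le\mathbb E\frac{(q(L_j)-c)^2}{\varphi(L_j)}.\tag{16}$$

**Lemma 10.** For $j\in S$, put $Z=L_j/x_j$. If $C_0$ is large enough, depending only on $t$, then
$$\operatorname{Var}\tilde Y_j\le x_j\,\mathbb E(\alpha+\Delta)(Z),$$
$$\mathbb E(\tilde Y_j-\sqrt{x_j}\,\hat g_j)^2\le2x_j\,\mathbb E\Delta(Z),\qquad\operatorname{Var}\mathbb E[\hat g_j\mid\tilde Y_H]\le8\,\mathbb E\Delta(Z).$$

*Proof.* Write $z=y/x_j$. The first two left sides equal $x_j$ times the expectations, at $y=L_j$, of
$$\text{(i)}\quad z+\tau^2(1-h_j(y)^2),\qquad\text{(ii)}\quad(\sqrt z-h_j(y))^2+t^2(1-h_j(y)^2).$$

Let $\beta(y)=\sqrt y-\tau\sqrt\delta\,h_H(y)$. For $i\in H$ we have $\operatorname{Cov}(\tilde Y_i,\hat g_j)=(\beta h_j)(\Sigma)_{ij}$. By (16), the third left side is at most the expectation of
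$$\text{(iii)}\quad\big(\beta(y)h_j(y)-\beta(x_j)\big)^2/\varphi(y).$$
Note that $\beta(y)=t\sqrt\delta\,(y/\delta)^{1/(2t)}$ for $y\le\delta$. Also $0\le\beta(y)\le\sqrt y$ and $0\le\beta'\le1/(2\sqrt\delta)$ everywhere.

*Case $z\le1$.* Here $h_j(y)=h(z)$, so (i) equals $\alpha(z)$. Since $h-\sqrt z=t(\sqrt z-\omega)/\tau$, expression (ii) is at most $2\Delta(z)$. Expression (iii) is at most
$$2t^2(1-\omega h)^2\le8t^2(1-\omega)^2\le8\Delta(z).$$

*Case $z>1$.* Here $h(z)\le h_j(y)\le1$ and $1-h(z)=O((z-1)^2/z^2)$. So both (i) minus $z$ and (ii) are $O((z-1)^2/z)$. Expression (iii) is at most $1$, since $\varphi(y)\ge y$. For $z\le2$ it is $O((z-1)^2)$, by the bound on $\beta'$ and $\varphi\ge\delta/2$. All implied constants depend only on $t$, and they determine $C_0$. ∎

### 6.2 The coordinates in $S$

Let $N$ be the covariance of $\mathbb E[\hat g_S\mid\tilde Y_H]$. Enlarging the Gaussian space if necessary, write
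$$\hat g_S=\mathbb E[\hat g_S\mid\tilde Y_H]+(I-N)^{1/2}\xi^0,$$
where $\xi^0$ is standard Gaussian and independent of $\tilde Y_H$. Since $(I-(I-N)^{1/2})^2\preceq N$, we have $\mathbb E(\hat g_j-\xi_j^0)^2\le2N_{jj}$. Lemma 10 then gives
$$\mathbb E(\tilde Y_j-\sqrt{x_j}\,\xi_j^0)^2\le36x_j\,\mathbb E\Delta(L_j/x_j).$$

Regress $\tilde Y_j$ on $\xi_j^0$ and $\tilde Y_H$:
$$\tilde Y_j=c_j^0\xi_j^0+\nu_j+\mu_j,\qquad\nu_j=\mathbb E[\tilde Y_j\mid\tilde Y_H].$$
Here $\mu_j$ is independent of $(\xi_j^0,\tilde Y_H)$, and
$$u_j:=\operatorname{Var}\nu_j+\operatorname{Var}\mu_j\le36x_j\,\mathbb E\Delta(L_j/x_j).$$

Add to each $\tilde Y_j$, $j\in S$, a fresh independent $N(0,64u_j)$ variable, and merge it with $c_j^0\xi_j^0$. This produces
$$\hat Y_j=c_j\xi_j+\nu_j+\mu_j,\qquad c_j^2=(c_j^0)^2+64u_j,\quad c_j>0.$$
The $\xi_j$ are independent standard normal variables, independent of $\tilde Y_H$. By joint Gaussianity, each $\xi_j$ is independent of $(\mu_j,(\xi_l)_{l\in S\setminus\{j\}},\tilde Y_H)$.

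Set
$$x_j'=c_j^2+32u_j=\operatorname{Var}\tilde Y_j+95u_j.$$
Since $1+95\cdot36\le M$, inequality (10) and the definition of $x_j$ give
$$a_j\le x_j'\le x_j\,\mathbb E(\alpha+M\Delta)(L_j/x_j)\le x_j.$$

### 6.3 The coordinates in $H$

For $i\in H$, put $\hat Y_i=\tilde Y_i$ and $x_i'=\operatorname{Var}\tilde Y_i=\mathbb E\varphi(L_i)$. For $x\ge\delta$ we have
$$\varphi(y)\le x+\frac{\Psi(y)-\Psi(x)}{\Psi'(x)}=y+\int_y^x\Big(1-\frac{\Psi'(s)}{\Psi'(x)}\Big)ds.$$
For $y\ge\delta$ this is convexity of $\Psi$. For $y<\delta$ it holds at $x=\delta$ by (10), and the right side is nondecreasing in $x$. Taking $x=x_i$ and $y=L_i$ gives $a_i\le x_i'\le x_i$.

Order $H$ arbitrarily. Given the earlier coordinates of $\tilde Y_H$, the variable $\tilde Y_i$ has law $N(\nu_i,\sigma_i^2)$, where $\nu_i\sim N(0,x_i'-\sigma_i^2)$. Let $\xi_i\ge0$ be the image of $|\tilde Y_i|$ under the increasing map that sends its conditional law to the law of $|g|$. This is the Rosenblatt transform [7], applied to the moduli. Each $\xi_i$ is independent of the earlier coordinates of $\tilde Y_H$.

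We have now constructed $\hat Y$, independent chi-square variables $\xi_1^2,\dots,\xi_n^2$ with one degree of freedom, and a vector $x'$ with $a\le x'\le x$. The vector $x'$ is admissible because $x$ is.

### 6.4 Two error sums

**Lemma 11.** We have
$$\sum_{i\in H}\Big(\frac1{\sigma_i}-\frac1{\sqrt{x_i'}}\Big)\le CD,\qquad\sum_{j\in S}\operatorname{Var}\nu_j\le CD.$$

*Proof of the first bound.* The sum $\sum_H\sigma_i^{-1}$ is the trace of the inverse Cholesky factor of $A$. It is therefore at most the sum of the singular values of that matrix, which is $\operatorname{tr}A^{-1/2}$. Jensen's inequality in an eigenbasis of $A$ gives
$$\operatorname{tr}A^{-1/2}\le\sum_{i\in H}\mathbb E\varphi(L_i)^{-1/2}.$$
Subtracting the tangent line of $y^{-1/2}$ at $x_i$ yields
$$\mathbb E\varphi(L_i)^{-1/2}-(\mathbb E\varphi(L_i))^{-1/2}\le\tfrac34\,\mathbb E\,d(\varphi(L_i),x_i)\le\tfrac34\,\mathbb E\,d(L_i,x_i).$$
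The last step uses (15) and $x_i>\delta$.

*Proof of the second bound.* The definition of $d$ gives three elementary estimates.

- If $q$ is Lipschitz and is constant on each of $[0,\delta/2]$ and $[2\delta,\infty)$, then $(q(y)-q(x))^2\le C\operatorname{Lip}(q)^2\,d(y,x)$.
- If $x>\delta$, then $(y\wedge2\delta-x\wedge2\delta)^2\le C\,d(y,x)$.
- If $x\le\delta$, then $(y-2\delta)_+\le C\,d(y,x)$.

The sum to be bounded is the squared Frobenius norm of $A^{-1/2}\operatorname{Cov}(\tilde Y_H,\tilde Y_S)$. For $i\in H$ and $j\in S$,
$$\operatorname{Cov}(\tilde Y_i,\tilde Y_j)=\big((\Sigma-2\delta)_+\big)_{ij}+(\Sigma\wedge2\delta)_{ij}-\tau^2\sqrt{\delta x_j}\,(h_Hh_j)(\Sigma)_{ij}.$$
We bound the three terms separately.

By (16), the first contributes at most $\sum_{j\in S}\mathbb E(L_j-2\delta)_+\le CD$.

For the other two we use $A\succeq(\delta/2)I$. By (2), the second contributes at most $C\sum_{i\in H}\mathbb E(L_i\wedge2\delta-x_i\wedge2\delta)^2\le CD$.

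For the third, let $\psi$ equal $0$ on $[0,\delta/2]$ and $1$ on $[\delta,\infty)$, and be linear in between. The functions $q_j=\psi h_Hh_j$ satisfy the hypothesis of the first estimate, with uniformly bounded Lipschitz constants. By (2),
$$\sum_{j\in S}\sum_{i\in H}q_j(\Sigma)_{ij}^2\le CD.$$
The remaining entries $((1-\psi)h_Hh_j)(\Sigma)_{ij}$ are those of the matrix $((1-\psi)h_H)(\Sigma)\,UQ^T$. Since $\|UQ^T\|\le1$, the sum of their squares over the rows in $H$ is at most
$$\sum_{i\in H}\mathbb E(1-\psi(L_i))^2=\sum_{i\in H}\mathbb E(\psi(x_i)-\psi(L_i))^2\le CD.\qquad∎$$

## 7. The cost of decoupling: proof of Proposition 7(b)

Put
$$s_i=\hat Y_i^2,\qquad R_i=x_i'\xi_i^2,\qquad\Theta=\tfrac12(R_{(m)}+R_{(m+1)}).$$
The difference $\hat Y-Y$ is centered and independent of $Y$, so $f(\Sigma)\le\mathbb EF(s)$. Also $\mathbb EF(R)=G(x')\le G(x)$. By (1),
$$F(s)-F(R)\le\sum_iI_i,\qquad I_i=(s_i-\Theta)_+-(R_i-\Theta)_+.$$
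In view of Lemma 11, it remains to prove
$$\mathbb EI_i\le C\varepsilon\Big(\frac1{\sigma_i}-\frac1{\sqrt{x_i'}}\Big)\ \ (i\in H),\qquad\mathbb EI_j\le C\varepsilon\operatorname{Var}\nu_j\ \ (j\in S).\tag{17}$$

### 7.1 Indices in $H$

The variables $s_i$ and $R_i$ have the same law. Hence
$$\mathbb EI_i=\mathbb E\int_\Theta^1(1_{s_i>\theta}-1_{R_i>\theta})\,d\theta.$$

Let $T^+$ and $T^-$ be the $(m-1)$-th and $(m+1)$-th largest of $(R_l)_{l\ne i}$. They are sharp by Lemma 8, and $T^-\le\Theta\le T^+$. Let $\Omega_\theta$ be the event $\{T^-\le\theta\}$ if $\theta<1$, and $\{T^+\ge\theta\}$ if $\theta>1$. This event contains the event that $\theta$ lies between $\Theta$ and $1$. By (12), $\mathbb P(\Omega_\theta)\le b(\theta)^2$.

The variable $\xi_i$ is independent of $(\nu_i,(R_l)_{l\ne i})$. Given $\nu_i$, both $s_i$ and $R_i$ are increasing functions of $\xi_i$. So the conditional probability that exactly one of them exceeds $\theta$ is
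$$\mathfrak m_\theta=\Big|\,\mathbb P(|\nu_i+\sigma_ig|\le\sqrt\theta\mid\nu_i)-\mathbb P\big(\sqrt{x_i'}\,|g|\le\sqrt\theta\big)\Big|.$$

Compare both probabilities with $\mathbb P(\sigma_i|g|\le\sqrt\theta)$, which is at most $\sqrt\theta/\sigma_i$. The first lies between $e^{-\nu_i^2/(2\sigma_i^2)}$ and $1$ times this quantity. Hence
$$\mathfrak m_\theta\le\frac{\sqrt\theta}{\sigma_i}\min\Big(1,\frac{\nu_i^2}{2\sigma_i^2}\Big)+\sqrt\theta\Big(\frac1{\sigma_i}-\frac1{\sqrt{x_i'}}\Big).$$
The $L^2$ norm of the minimum is at most
$$\min(1,x_i'/\sigma_i^2-1)\le4\big(1-\sigma_i/\sqrt{x_i'}\big).$$
By Cauchy–Schwarz,
$$\mathbb EI_i\le\int_0^\infty\mathbb E[\mathfrak m_\theta1_{\Omega_\theta}]\,d\theta\le5\Big(\frac1{\sigma_i}-\frac1{\sqrt{x_i'}}\Big)\int_0^\infty\sqrt\theta\,b(\theta)\,d\theta.$$
Now (13) gives the first half of (17).

### 7.2 Indices in $S$

Fix $j\in S$, and abbreviate $\xi_j,\mu_j,\nu_j,u_j$ to $\xi,\mu,\nu,u$. Put $w=\operatorname{Var}\nu$. Let $T$ be the $m$-th largest of $(R_l)_{l\ne j}$. It is sharp, and $\xi$ is independent of $(\mu,\nu,T)$.

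**Removing $\Theta$.** The threshold $\Theta$ lies between $T$ and $(T+R_j)/2$. The function $\theta\mapsto(s_j-\theta)_+-(R_j-\theta)_+$ is nondecreasing for $\theta<R_j$ and nonincreasing for $\theta>R_j$. So $I_j$ is at most its value at $(T+R_j)/2$:
$$2I_j\le(2s_j-R_j-T)_+-(R_j-T)_+.\tag{18}$$

Set $\rho=2c_j^2-x_j'=c_j^2-32u$ and $q=2c_j/\rho$. Since $c_j^2\ge64u$,
$$4\le\rho q^2\le8,\qquad q^2u\le\tfrac14.$$
Completing the square gives
$$2s_j-R_j=\rho\xi^2+4c_j\xi(\mu+\nu)+2(\mu+\nu)^2\le\rho\big(\xi+q(\mu+\nu)\big)^2.$$
Shift the Gaussian variable $\xi$, and drop the resulting factor $e^{-q^2(\mu+\nu)^2/2}\le1$. This yields
$$\mathbb E(2s_j-R_j-T)_+\le\mathbb E\big[(\rho\xi^2-T)_+\cosh(q\xi(\mu+\nu))\big].\tag{19}$$

**Removing $\mu$.** Condition on $\xi$ and $\tilde Y_H$. Changing the sign of $(\mu,(\xi_l)_{l\in S\setminus\{j\}})$ preserves its law and leaves $T$ unchanged. So the last factor in (19) may be replaced by $\cosh(q\xi\mu)\cosh(q\xi\nu)$.

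Write $\mu=\sum_{l\in S\setminus\{j\}}\kappa_l\xi_l+\mu_0$, with $\mu_0$ independent of the $\xi_l$. Given also the moduli $|\xi_l|$, the expectation of $\cosh(q\xi\mu)$ is proportional to $\prod_l\cosh(q\xi\kappa_l\xi_l)$. This is nondecreasing in each $|\xi_l|$, whereas $(\rho\xi^2-T)_+$ is nonincreasing in each $|\xi_l|$.

Harris's inequality [8] says that a nondecreasing and a nonincreasing function of independent variables are nonpositively correlated. It bounds the right side of (19) by
$$\mathbb E\big[e^{q^2\xi^2(u-w)/2}\cosh(q\xi\nu)\,(\rho\xi^2-T)_+\big].\tag{20}$$

**Removing $\nu$.** Now condition only on $\xi$. The variable $\cosh(q\xi\nu)$ has mean $e^{q^2\xi^2w/2}$ and standard deviation
$$(e^{q^2\xi^2w}-1)/\sqrt2\le q^2\xi^2w\,e^{q^2\xi^2w}.$$
For $y\ge0$, Minkowski's inequality, (12) and (13) give
$$\|(y-T)_+-(y-1)_+\|_2\le\int_0^yb(\theta)\,d\theta\le C\varepsilon y.$$
So $(\rho\xi^2-T)_+$ has conditional standard deviation at most $C\varepsilon\rho\xi^2$. Bounding the conditional covariance by the product of the standard deviations, we find that (20) is at most
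$$\mathbb E\big[e^{q^2u\xi^2/2}(\rho\xi^2-T)_+\big]+C\varepsilon\rho q^2w\,\mathbb E\big[\xi^4e^{\xi^2/4}\big].$$
The second term is at most $C\varepsilon w$.

**The main term.** Put $k=(1-q^2u)^{-1/2}\ge1$. A change of variables gives
$$\mathbb E\big[e^{q^2u\xi^2/2}(\rho\xi^2-T)_+\big]=k\,\mathbb E(\rho k^2\xi^2-T)_+\le\mathbb E(\rho k^3\xi^2-T)_+.$$
Since $q^2u\le1/4$, we have $k^3\le1+3q^2u$. Hence $\rho k^3\le\rho+24u\le x_j'$. Altogether,
$$\mathbb E(2s_j-R_j-T)_+\le\mathbb E(R_j-T)_++C\varepsilon w.$$
With (18), this proves the second half of (17). Proposition 7 and Theorem 1 follow. ∎

## 8. Proof of Corollary 2

We first show that, for $1\le k\le m$ and $\rho\ge1$,
$$0<\lambda_{m-k+1}\le\rho\lambda_{m+k}\quad\Longrightarrow\quad V_m\ge\frac k2\,\mathbb P(g^2>\rho).\tag{21}$$
Put $Z=\sum_{i\le m}(1-p_i)=\sum_{i>m}p_i$. Either $p_m\ge1/2$ or $p_{m+1}\le1/2$, so $V_m\ge Z/2$.

If $\theta_m\ge\lambda_{m-k+1}$, the first expression for $Z$ gives $Z\ge k\,\mathbb P(g^2\le1)\ge k\,\mathbb P(g^2>\rho)$. Otherwise $\theta_m<\rho\lambda_{m+k}$, and the second expression gives $Z\ge k\,\mathbb P(g^2>\rho)$. This proves (21).

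**Part 1.** Choose $K>2V_0/\mathbb P(g^2>2)$, and apply (21) and Theorem 1.

**Part 2.** Fewer than $2K$ values of $m$ lie outside $[K,n-K]$. Every failing $m$ inside this interval has $\log_2(\lambda_{m-K+1}/\lambda_{m+K})>1$. The sum of these logarithms over all $m$ in the interval is at most $2K\log_2(\lambda_1/\lambda_n)$.

**Part 3.** If $\lambda_{k+1}/\lambda_k\to1$, apply Part 1. If $\lambda_k\asymp k^{-q}$, apply (21) with $k=\lfloor m/2\rfloor$ and a fixed $\rho$. This gives $V_m\to\infty$.

**Part 4.** The covariance is diagonal in the real Fourier basis, with eigenvalues proportional to $|\widehat L(k)|^{-2}$, $k\in\mathbb Z^d\setminus\{0\}$. An operator of order $\gamma$ in the sense of [1] maps the mean-zero Sobolev space of order $\gamma$ isomorphically onto mean-zero $L^2$. So $|\widehat L(k)|\asymp|k|^\gamma$, and Part 3 applies with $q=2\gamma/d$.

Now suppose $|\widehat L(k)|=|k|^\gamma$ and $w$ has unit variance. Lattice point counting and dominated convergence give
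$$\Lambda_\lambda(\theta)\sim B\theta^{-1/q}\quad(\theta\to0),\qquad B=v_d\,\mathbb E|g|^{d/\gamma}.$$
Hence $\theta_m\sim(B/m)^q$, and
$$\ell_m=\int_0^{\theta_m}(\Lambda_\lambda-m)\,d\theta\sim\frac{B^q}{q-1}\,m^{1-q}.$$
Inequality (7) passes to infinite dimension by the limit in Section 2. It gives $\ell_m\le E_m\le\ell_{m-2}$, so $E_m$ has the same asymptotics. ∎
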